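# A short proof of the Dindoš–Pipher regularity theorem, without $p$-ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dindoš and Pipher solved the $L^p$ Regularity problem in the half-space for $p$-elliptic complex operators whose coefficients satisfy a small Carleson condition. We give a short proof by testing the equation against two explicit functions. It uses only ordinary ellipticity, works for every $1<p<\infty$, and also solves the Dirichlet problem for every $1<p<\infty$. An example shows that a hypothesis left implicit in the original statement cannot be omitted.

## 1. Introduction

### 1.1. Setting

Let $n=d+1\ge2$ and $\Omega=\{X=(t,x):t>0,\ x\in\mathbb R^d\}$. The index $0$ refers to $t$, and the dot product is bilinear. We write $\iint$ for integrals over $\Omega$ and $\int$ for integrals over $\mathbb R^d$. Let $\mathcal E$ be the compact set of complex $n\times n$ matrices $a$ with
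$$\operatorname{Re}(a\xi\cdot\bar\xi)\ge\lambda|\xi|^2,\qquad |a\xi|\le\Lambda|\xi|\qquad(\xi\in\mathbb C^n).$$

For a dyadic cube $I\subset\mathbb R^d$ of side $\ell_I$, let $W_I=(\ell_I,2\ell_I)\times I$. These Whitney cubes tile $\Omega$. For a function $b$ on $\Omega$ put
$$\beta_I=\ell_I\|b\|_{L^\infty(W_I)},\qquad [b]^2=\sup_I\frac1{|I|}\sum_{I'\subset I}\beta_{I'}^2|I'|.$$
Then $t|b|\le2[b]$. Comparing Whitney cubes with balls shows that $[b]^2$ is equivalent to the Carleson norm of $\sup_{|Y-X|<t/2}|b(Y)|^2\,t\,dX$, which is the quantity used in [DP].

We consider
$$L=\operatorname{div}A\nabla+B\cdot\nabla,\qquad A:\Omega\to\mathcal E\ \text{ locally Lipschitz},\qquad \varepsilon:=[\nabla A]+[B].$$
Let $\dot W$ be the space of functions with gradient in $L^2(\Omega)$, and $\dot W_0$ the subspace with zero trace. Hardy's inequality gives $\|w/t\|_2\le2\|\nabla w\|_2$ on $\dot W_0$. So for small $\varepsilon$, the Lax–Milgram lemma gives a unique *energy solution* $u\in\dot W$ of $Lu=0$ for each datum $f$ in the trace space of $\dot W$.

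Let $N_\alpha\phi(x)=\sup_{|y-x|<\alpha t}|\phi(t,y)|$. The maximal function $\widetilde N_{q,\alpha}$ of [DP] replaces $|\phi(t,y)|$ by its $L^q$ average over the ball of radius $t/2$ about $(t,y)$. Thus $\widetilde N_{q,\alpha}\le N_{2\alpha+1}$ for every $q$.

### 1.2. Previous results

For real coefficients, the Dirichlet problem under the Carleson condition was solved for some $p$ by Kenig and Pipher [KP2]. For any given $p$ and small Carleson norm, it was solved by Dindoš, Petermichl and Pipher [DPP]. The corresponding Regularity problem was solved by Dindoš, Pipher and Rule [DPR]. See [DP3] for a survey.

For complex coefficients, the main theorem of Dindoš and Pipher [DP, Theorem 1.1] concerns an operator $\operatorname{div}A^0\nabla$ that can be rewritten as $L$, with $A$ $p$-elliptic, $A_{00}=1$, $A_{0j}$ real, and $\varepsilon$ small. Its conclusion is that energy solutions satisfy
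$$\|\widetilde N_{p,\alpha}(\nabla u)\|_p\le C\|\nabla f\|_p.$$
Their Theorem 1.2 deduces the Dirichlet estimate in a range of exponents determined by $p$-ellipticity; see also [DP1, DP2]. The proof uses $p$-adapted square functions, several good-$\lambda$ inequalities, pullbacks from Lipschitz subdomains, two iterated extrapolations in $p$, and the Dirichlet theory of [DP1]. Dindoš [Di] treats systems by related methods and obtains the Regularity estimate for $p$ near $2$.

The shortest related proof I know is Feneuil's [Fe], which simplifies the large Carleson norm result of [DHP, MPT]. It concerns real coefficients and some $p>1$, and relies on elliptic measure, the Dirichlet theory and Carleson perturbation theory. I know of no earlier simplification of the complex theorem.

### 1.3. The result

**Theorem 1.** *Let $1<p<\infty$ and $\alpha>0$. There are $\varepsilon_0=\varepsilon_0(n,p,\lambda,\Lambda)>0$ and $C=C(n,p,\lambda,\Lambda,\alpha)$ such that, if $[\nabla A]+[B]\le\varepsilon_0$, the following hold for every energy solution $u$ with datum $f$.*

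**(R)** *If $L=\operatorname{div}A^0\nabla$ and $\Lambda_0:=\|A^0\|_\infty+[\nabla A^0]<\infty$, then*
$$\|N_\alpha(\nabla u)\|_p\le C(1+\Lambda_0)\|\nabla f\|_p.$$

**(D)** *With no further assumption, $\|N_\alpha u\|_p\le C\|f\|_p$.*

Solvability is defined in [DP] by such estimates for energy solutions. A $p$-elliptic matrix is elliptic with $\lambda=2\lambda_p$, as one sees by adding the $p$-ellipticity inequalities for $\xi$ and $i\xi$. So (R) and (D) give Theorems 1.1 and 1.2 of [DP]. Besides the proof, what is new is that $p$-ellipticity, the normalization of $A_{0j}$ and the restrictions on $p$ are all removed.

**The hypothesis on $A^0$.** The statement of [DP, Theorem 1.1] lists no condition on $A^0$, but its proof uses one. Section 3 of [DP] works with the drift-free form of the operator and needs its matrix to be elliptic with small Carleson norm (Lemma 3.4 and Proposition 3.6 there). That situation is the case $A=A^0$, $B=0$ of (R), so no rewriting or division by $A^0_{00}$ is needed.

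In general, (R) asks only that $[\nabla A^0]$ be finite, and $\varepsilon_0$ does not depend on it. Section 6, which is not part of the proof, shows that the estimate is false with a constant independent of $[\nabla A^0]$.

### 1.4. The method

Subtract an extension of $f$ from $u$, so that the unknown $w$ has zero trace. Let $\nu$ be the flux through the boundary.

1. Testing against a second difference of a fundamental solution bounds the maximal function of $\nabla w$ by that of $\nu$.
2. Testing against a Poisson integral, with coefficients frozen at the point of evaluation, bounds $\nu$ by the data.

Both errors are $\varepsilon$ times the maximal function of $\nabla w$, and are absorbed. Step 2 works because *every Poisson kernel has integral one, so its derivative with respect to the coefficients has integral zero*. No square function of the solution appears.

Freezing coefficients is Levi's parametrix idea. Estimating a conormal derivative by duality is familiar from [HKMP, MPT]. The integration by parts behind (12) is in the spirit of Dahlberg's bilinear estimate [Da], and the duality giving (D) goes back to [KP1].

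## 2. Classical tools

We assume $\varepsilon\le1$ and small enough for Lax–Milgram. Implicit constants depend only on $n,\lambda,\Lambda,\alpha$ and the Lebesgue exponents. Write $\operatorname{avg}$ for a mean value, $M$ for the Hardy–Littlewood maximal operator on $\mathbb R^d$, and $\psi_t=t^{-d}\psi(\cdot/t)$. Put
$$\langle\phi\rangle_I=\big(\operatorname{avg}_{W_I}|\phi|^2\big)^{1/2},\qquad 
\mathcal N\phi(x)=\sup_{I\ni x}\langle\phi\rangle_I,\qquad 
\mathcal S\phi(x)=\Big(\sum_{I\ni x}\langle\phi\rangle_I^2\Big)^{1/2}.$$
Define $\mathcal N_1$ like $\mathcal N$, with $L^1$ averages.

**Maximal and Littlewood–Paley inequalities** [St, Chapters I and II]. The operator $M$ is bounded on $L^q$ for $1<q<\infty$. It dominates convolution with any kernel that has an integrable radially decreasing majorant. If $\int\psi=0$ and $|\psi|+(1+|x|)|\nabla\psi|\lesssim(1+|x|)^{-d-1}$, then
$$\|\mathcal S(\psi_t*g)\|_q\lesssim\|g\|_q\qquad(1<q<\infty),\tag{1}$$
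since $\mathcal S$ is dominated by Lusin's area integral.

**Local regularity** [ADN; GM, Chapters 4, 5, 7]. A complex elliptic equation is a strongly elliptic real system. Besides Caccioppoli's inequality, we use two standard estimates for Lipschitz coefficients.

First, if $Lu=0$, then $|u(X)|+t|\nabla u(X)|\lesssim\operatorname{avg}_{|Y-X|<t/2}|u(Y)|$. Applying this to $u$, and to $u$ minus its mean together with Poincaré's inequality, gives
$$N_\alpha u\lesssim M(\mathcal N_1u),\qquad N_\alpha(\nabla u)\lesssim M(\mathcal N\nabla u).\tag{2}$$

Second, suppose that $A$ and $F$ are Lipschitz on a boundary half-ball $D_r$, that $\operatorname{div}(A\nabla w+F)=0$ there, and that $w=0$ on the flat part. Then $w\in C^1(\overline{D_{r/2}})$ and
$$\sup_{D_{r/2}}|\nabla w|\le C\big(\|\nabla w\|_{L^2(D_r)}+\|F\|_{C^{0,1}(D_r)}\big).\tag{3}$$
Here $C$ also depends on $r$ and the Lipschitz norm of $A$. We use (3) only to know that certain quantities are finite.

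**Carleson's inequality** (see [CMS]). We have
$$\iint|b\,\phi\,\psi|\lesssim[b]\int\mathcal N\phi\;\mathcal S\psi.\tag{4}$$
To see this, let $E_I$ be the set of $x\in I$ with $\sum_{x\in I'\subset I}\beta_{I'}^2\le2[b]^2$. Chebyshev's inequality gives $|E_I|\ge|I|/2$, and $\sum_{I:\,x\in E_I}\beta_I^2\le2[b]^2$ for each $x$. The left side of (4) is at most
$$\sum_I|I|\beta_I\langle\phi\rangle_I\langle\psi\rangle_I\le2\int\sum_{I:\,x\in E_I}\beta_I\langle\phi\rangle_I\langle\psi\rangle_I\,dx,$$
and Cauchy–Schwarz gives (4).

**Constant coefficient kernels** (see also [MMMM]). Let $\mathcal O\supset\mathcal E$ be the open convex set of matrices with positive definite Hermitian part. For $a\in\mathcal O$ put
$$\hat a=\tfrac12(a+a^T),\qquad q_a(X)=\hat a^{-1}X\cdot X,\qquad c_a=\frac{2}{|S^{n-1}|\sqrt{\det\hat a}}.$$
Ellipticity of $\hat a$, applied to $\xi=\hat a^{-1}X$, gives $\operatorname{Re}q_a(X)\gtrsim|X|^2$, locally uniformly in $a$. Define
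$$P_a(X)=c_a\,t\,q_a(X)^{-n/2},\qquad \Gamma_a=\frac{c_a}{2(n-2)}\,q_a^{1-n/2},$$
with $\Gamma_a=-\frac14c_a\log q_a$ if $n=2$. These kernels are holomorphic in $a$, and
$$-\operatorname{div}(a^T\nabla\Gamma_a)=\delta_0,\qquad \operatorname{div}(a^T\nabla P_a)=0\ \text{ in }\Omega,\qquad \int P_a(t,x)\,dx=1.\tag{5}$$
Indeed, these identities involve only $\hat a$. For real $\hat a$ they follow from the case of the Laplacian by a linear change of variables. They extend to all of $\mathcal O$ by analytic continuation.

## 3. The flux controls the gradient

In Sections 3 and 4, $F\in L^2(\Omega;\mathbb C^n)$ is given, and $w\in\dot W_0$ is the Lax–Milgram solution of
$$\operatorname{div}J=0,\qquad J=A\nabla w+Bw+F.\tag{6}$$
We assume that the data are *regular*. This means that $A$ is Lipschitz on $\overline\Omega$ and that, on some strip $0\le t\le\delta$, $B$ vanishes and $F$ is Lipschitz with compact support. No implicit constant will depend on this assumption. Put
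$$U=\mathcal N\big(|\nabla w|+|w|/t\big),\qquad \nu=-J_0(0,\cdot).$$

*Both $U$ and $\nu$ belong to $L^2(\mathbb R^d)$.* To see this, square (3) and sum over a boundedly overlapping cover of $\partial\Omega$ by half-balls of radius comparable to $\delta$. This handles $\nu$ and the cubes with $\ell_I<c\delta$. The remaining cubes contribute at most $C\delta^{-1}\iint|\nabla w|^2$ to $\|U\|_2^2$, by Hardy's inequality.

The divergence theorem and density now give
$$\iint J\cdot\nabla\varphi=\int\nu\,\varphi(0,\cdot)\qquad\text{for all }\varphi\in\dot W\text{ with trace in }L^2.\tag{7}$$

**Lemma 2.** *Pointwise on $\mathbb R^d$, $\ U\lesssim M\big(|\nu|+\mathcal NF+\varepsilon U\big)$.*

*Proof.* Fix a dyadic cube $I$ and a point of $I$. After translation and dilation, the point is $0$ and $\ell_I=1$. Let $W'\subset\{\frac12<t<\frac52\}$ be the open concentric double of $W_I$. By Caccioppoli's inequality,
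$$\langle|\nabla w|+|w|/t\rangle_I\lesssim\|w\|_{L^2(W')}+\|F\|_{L^2(W')}.$$
The last term is $\lesssim M(\mathcal NF)(0)$. It therefore suffices to bound $\iint w\eta$ for $\eta\in C_c^\infty(W')$ with $\|\eta\|_2=1$.

Set $a=A(1,0)$ and
$$\tilde\eta=\eta-2\eta(\cdot+3e_0)+\eta(\cdot+6e_0),\qquad \varphi=\Gamma_a*\tilde\eta.$$
The two translates are supported in $\{t<-\frac12\}$, so $-\operatorname{div}(a^T\nabla\varphi)=\eta$ in $\Omega$. Moreover, for every dyadic cube $I'$,
$$|\varphi(0,x)|\lesssim(1+|x|)^{-n},\qquad \langle\nabla\varphi\rangle_{I'}\lesssim(1+|X|)^{-n-1}\quad(X\in W_{I'}).\tag{8}$$
Away from the support of $\tilde\eta$ this follows from Taylor's formula, because the moments of $\tilde\eta$ of orders $0$ and $1$ vanish. The cubes near the support have size about $1$. For them it follows from Young's inequality and $|\nabla\Gamma_a|\lesssim|X|^{1-n}$.

Put $R=(A-a)\nabla w+Bw+F$, so that $a\nabla w=J-R$. By (7),
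$$\iint w\eta=\iint a\nabla w\cdot\nabla\varphi=\int\nu\,\varphi(0,\cdot)-\iint R\cdot\nabla\varphi.\tag{9}$$
Integrate $|\nabla A|\le2\varepsilon/t$ along the path that goes from $(1,0)$ up to height $2+|X|$, then across, then down to $X$. This gives
$$|A(X)-a|\lesssim\varepsilon\,\omega(X),\qquad \omega(X)=|\log t|+\log(2+|X|).$$
The weight $\omega$ is comparable to a constant on each Whitney cube. Hence $\langle R\rangle_{I'}\lesssim\omega(X)(\varepsilon U+\mathcal NF)(x)$ for $X=(t,x)\in W_{I'}$. Also
$$\int_0^\infty\frac{\omega(t,x)\,dt}{(1+|X|)^{n+1}}\lesssim\frac{\log(2+|x|)}{(1+|x|)^{n}}\lesssim(1+|x|)^{-d-1/2}.$$
Applying Cauchy–Schwarz on each Whitney cube in (9), and using (8), we get
$$\Big|\iint w\eta\Big|\lesssim\int\frac{|\nu|+\mathcal NF+\varepsilon U}{(1+|x|)^{d+1/2}}\,dx\lesssim M\big(|\nu|+\mathcal NF+\varepsilon U\big)(0).\qquad\square$$

## 4. The data control the flux

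For $g\in C_c^\infty(\mathbb R^d)$ define
$$V(a;t,x)=\big(P_a(t,\cdot)*g\big)(x),\qquad \Phi_g(X)=V(A(X);X),$$
$$Qg(X)=\sup_{a\in\mathcal E}\Big(|\partial_aV|+t|\nabla_XV|+t|\partial_a\nabla_XV|\Big)(a;X).$$
Then $\Phi_g$ has boundary values $g$, and $|\Phi_g(t,x)|\lesssim Mg(x)$.

**Lemma 3.** *For $1<q<\infty$,*
$$\|\mathcal S(Qg)\|_q\lesssim\|g\|_q.\tag{10}$$
*Moreover $\Phi_g\in\dot W$, and*
$$\Big|\iint(A\nabla w+Bw)\cdot\nabla\Phi_g\Big|\lesssim\iint\big(|\nabla A|+|B|\big)\big(|\nabla w|+|w|/t\big)\,Qg.\tag{11}$$
*If also $t\nabla F\in L^2(\Omega)$, then*
$$\Big|\iint F\cdot\nabla\Phi_g\Big|\lesssim\iint\big(|\nabla F|+|\nabla A||F|\big)\,Qg.\tag{12}$$

*Proof.* Each entry of $\partial_aV$, $t\nabla_XV$ and $t\partial_a\nabla_XV$ has the form $\psi^a_t*g$. Differentiating the last identity of (5) shows that $\int\psi^a=0$. By the formula for $P_a$, the kernels $\psi^a$ have the decay required in (1), uniformly on a compact neighbourhood $\mathcal E'\subset\mathcal O$ of $\mathcal E$. The mean value inequality for holomorphic functions gives
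$$\sup_{a\in\mathcal E}|\psi_t^a*g|\lesssim\int_{\mathcal E'}|\psi_t^a*g|\,da.$$
So (10) follows from (1) and Minkowski's inequality.

The cancellation of $\psi^a$ also gives $Qg\le C_gt^{3/4}$, and its decay gives $Qg\le C_gt|X|^{-n}$ for large $|X|$. Hence $Qg/t\in L^2(\Omega)$.

Let $G(X)=(\nabla_XV)(A(X);X)$. By the chain rule and $\operatorname{div}_X(a^T\nabla_XV)=0$,
$$|G|\le\frac{Qg}t,\qquad |\nabla\Phi_g-G|\lesssim|\nabla A|\,Qg,\qquad |\operatorname{div}(A^TG)|\lesssim|\nabla A|\frac{Qg}t.\tag{13}$$
In particular $|\nabla\Phi_g|\lesssim Qg/t$, so $\Phi_g\in\dot W$.

We prove (11) and (12) without using equation (6). Since $Qg/t\in L^2$, both sides of (11) are continuous in $w\in\dot W_0$, and both sides of (12) are continuous for the norm $\|F\|_2+\|t\nabla F\|_2$. We may therefore take $w$ and $F$ smooth and compactly supported in $\Omega$.

Inequality (11) follows from (13) and the identity
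$$\iint(A\nabla w+Bw)\cdot\nabla\Phi_g=\iint A\nabla w\cdot(\nabla\Phi_g-G)-\iint w\operatorname{div}(A^TG)+\iint wB\cdot\nabla\Phi_g.$$

For (12), the symmetry of second derivatives and the equation for $V$ give
$$\partial_t\nabla_XV=\sum_{j=1}^d\partial_j\big(T_j(a)\nabla_XV\big).$$
Here the matrices $T_j(a)$ are smooth in $a\in\mathcal O$, because $a_{00}\ne0$. By the chain rule again,
$$\partial_tG=\sum_{j=1}^d\partial_j\big(T_j(A)G\big)+O\big(|\nabla A|\,Qg/t\big).$$
Integrating by parts first in $t$ and then in $x_j$, we obtain
$$\iint F\cdot G=-\iint t\,\partial_t(F\cdot G)
=-\iint t\,\partial_tF\cdot G+\sum_{j=1}^d\iint t\,\partial_jF\cdot T_j(A)G+O\Big(\iint|F||\nabla A|\,Qg\Big).$$
Together with (13), this proves (12). $\square$

**Proposition 4.** *Let $1<p<\infty$. If $\varepsilon$ is small enough, depending only on $n,p,\lambda,\Lambda$, then*
$$\|U\|_p+\|\nu\|_p\lesssim D,\qquad D:=\|\mathcal NF\|_p+\sup_{g\in C_c^\infty,\ \|g\|_{p'}\le1}\Big|\iint F\cdot\nabla\Phi_g\Big|.$$

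*Proof.* Take $\varphi=\Phi_g$ in (7). By (11) and (4),
$$\Big|\int\nu g\Big|\le D\|g\|_{p'}+C\varepsilon\int U\,\mathcal S(Qg).\tag{14}$$
So far we know only that $U\in L^2$. We therefore absorb the error in the norm of $L^p+L^2$. For $\tau>0$ let
$$\|\phi\|_{(\tau)}=\inf_{\phi=\phi_0+\phi_1}\big(\|\phi_0\|_p+\tau\|\phi_1\|_2\big)
=\sup\Big\{\Big|\int\phi g\Big|:\ \|g\|_{p'}\le1,\ \|g\|_2\le\tau\Big\}.$$
The equality is the duality of sums and intersections [BL, Theorem 2.7.1], and it suffices to take $g\in C_c^\infty$.

By the first expression, $M$ is bounded in this norm uniformly in $\tau$. So Lemma 2 gives
$$\|U\|_{(\tau)}\lesssim\|\nu\|_{(\tau)}+D+\varepsilon\|U\|_{(\tau)}.$$
By the second expression, (14), and (10) with $q=p'$ and $q=2$,
$$\|\nu\|_{(\tau)}\lesssim D+\varepsilon\|U\|_{(\tau)}.$$
Since $\|U\|_{(\tau)}\le\tau\|U\|_2<\infty$, for small $\varepsilon$ we obtain $\|U\|_{(\tau)}+\|\nu\|_{(\tau)}\lesssim D$. As $\tau\to\infty$, the second expression increases to the $L^p$ norm. $\square$

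## 5. Proof of Theorem 1

### Approximation

By (2), it suffices to bound $\|\mathcal N\nabla u\|_p$ and $\|\mathcal N_1u\|_p$. By Fatou's lemma, these norms are lower semicontinuous under weak convergence in $W^{1,2}_{\rm loc}(\Omega)$. This permits two reductions.

*We may assume $f\in C_c^\infty$.* Let $\chi_R$ be a standard cutoff equal to $1$ for $|X|<R$ and to $0$ for $|X|>2R$. Let $c_R$ be the mean of $f$ on $\{|x|<2R\}$. By Poincaré's inequality, the gradients of $\chi_R(u-c_R)$ are bounded in $L^2$, so they converge weakly to $\nabla u$. The traces $f_R$ satisfy $\|\nabla f_R\|_p\lesssim\|\nabla f\|_p$. If $f\in L^p$, then also $\|f_R\|_p\lesssim\|f\|_p$ and $c_R\to0$. Now mollify $f_R$ and use the weak continuity of the Lax–Milgram solution operator.

*We may regularize the coefficients.* Replace $A$ and $A^0$ by $A(t+\delta,x)$ and $A^0(t+\delta,x)$, and $B$ by $B\mathbf 1_{t>\delta}$. Such a translation increases $[b]$ by at most a dimensional factor. Indeed, if $\ell_I\ge\delta$, the translate of $W_I$ is covered by $W_I$ and the Whitney cube of the parent of $I$. If $\ell_I<\delta$, the new $\beta_I$ is at most $2[b]\ell_I/\delta$. As $\delta\to0$, the solutions of the modified versions of (6) and of $Lu=0$ converge in energy to the original ones, by coercivity and dominated convergence.

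### Proof of (R)

Fix $\rho\in C_c^\infty(\mathbb R^d)$ with $\int\rho=1$, and let $v(t,x)=\rho_t*f(x)$. Then
$$\nabla_xv=\rho_t*\nabla f,\qquad \partial_tv=-\sum_j(x_j\rho)_t*\partial_jf.$$
So $\mathcal N\nabla v\lesssim M(\nabla f)$, and the entries of $t\nabla^2v$ are sums of terms $\psi_t*\partial_jf$ with $\psi\in C_c^\infty$ and $\int\psi=0$. By (1),
$$\|\mathcal N\nabla v\|_p+\|\mathcal S(t\nabla^2v)\|_p\lesssim\|\nabla f\|_p.\tag{15}$$
Also $\nabla v$ and $t\nabla^2v$ belong to $L^2(\Omega)$.

By hypothesis, $B\cdot\nabla\varphi=\operatorname{div}((A^0-A)\nabla\varphi)$ for $\varphi\in C_c^\infty(\Omega)$. Integrating this identity shows that $\operatorname{div}B=0$. Hence $w=u-v\in\dot W_0$ satisfies
$$\operatorname{div}(A\nabla w+Bw)=Lw=-\operatorname{div}(A^0\nabla v).$$
This is (6) with $F=A^0\nabla v$. Regularize the coefficients in this equation, so that the data are regular. The relation between $A^0$, $A$ and $B$ is not used again.

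We have $\mathcal NF\le\Lambda_0\,\mathcal N\nabla v$. By (12), followed by (4) for the first term and Cauchy–Schwarz for the second,
$$\begin{aligned}
\Big|\iint F\cdot\nabla\Phi_g\Big|
&\lesssim\iint\big(|\nabla A^0|+\Lambda_0|\nabla A|\big)|\nabla v|\,Qg+\Lambda_0\iint|\nabla^2v|\,Qg\\
&\lesssim\Lambda_0\int\big(\mathcal N\nabla v+\mathcal S(t\nabla^2v)\big)\,\mathcal S(Qg).
\end{aligned}$$
Thus $D\lesssim\Lambda_0\|\nabla f\|_p$ by (10) and (15). Proposition 4 gives $\|\mathcal N\nabla w\|_p\lesssim\Lambda_0\|\nabla f\|_p$, uniformly in the regularization. Since $u=v+w$, this and (15) prove (R). $\square$

### Proof of (D)

Take $f\in C_c^\infty$ and regularized coefficients. By linearization and duality, $\|\mathcal N_1u\|_p$ is the supremum of the finite sums
$$\sum_I\gamma_I|I|\operatorname{avg}_{W_I}|u|,\qquad \gamma_I=\frac1{|I|}\int_{E_I}\gamma,$$
where the sets $E_I\subset I$ are disjoint, $\gamma\ge0$ and $\|\gamma\|_{p'}\le1$.

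Fix such a sum and put $H=\sum\gamma_I\mathbf 1_I$. Since $\int Hk\le\int\gamma\,Mk$ for all $k\ge0$, we have $\|H\|_{p'}\lesssim1$. The sum is the supremum of $|\iint hu|$ over $h\in C_c^\infty(\Omega)$ with $|h|\le\sum\gamma_I\ell_I^{-1}\mathbf 1_{W_I}$.

For such an $h$, let $F(t,x)=e_0\int_t^\infty h(s,x)\,ds$. On $W_{I'}$ we have $|F|\le\sum_{I\supset I'}\gamma_I$, so $\mathcal NF\le H$. Also $\int_0^\infty|h|\,dt\le H$, and
$$\iint F\cdot\nabla\varphi=\iint h(t,x)\big(\varphi(t,x)-\varphi(0,x)\big)\qquad(\varphi\in\dot W).\tag{16}$$
In particular $|\iint F\cdot\nabla\Phi_g|\lesssim\int H\,Mg\lesssim\|g\|_p$.

Let $w$ solve (6) with this $F$ and with coefficients $A^T$ and $-B$. Proposition 4, with exponent $p'$, gives $\|\nu\|_{p'}\lesssim1$. Testing $Lu=0$ against $w$ gives $\iint(A^T\nabla w-Bw)\cdot\nabla u=0$. So (7) and (16), with $\varphi=u$, yield
$$\Big|\iint hu\Big|=\Big|\int\nu f+\iint h(t,x)f(x)\Big|\le\big(\|\nu\|_{p'}+\|H\|_{p'}\big)\|f\|_p\lesssim\|f\|_p.\qquad\square$$

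## 6. The dependence on $[\nabla A^0]$ is necessary

In the following example $A=\mathrm{Id}$, which is normalized and $p$-elliptic for every $p$.

**Proposition 5.** *Let $n\ge3$. There are a Schwartz function $f$ and operators $\operatorname{div}A^0_m\nabla=\Delta+B_m\cdot\nabla$ with smooth coefficients such that $\|A_m^0-\mathrm{Id}\|_\infty\to0$ and $[B_m]\to0$, while the energy solutions with datum $f$ satisfy $\|\widetilde N_{2,\alpha}(\nabla u)\|_2\to\infty$ as $m\to\infty$.*

*Proof.* Let $m$ be large, and put $\kappa=4^{-m}$, $K=\lceil16^mm^{-3/2}\rceil$ and $\sigma_k=2\pi2^k$. Choose $\chi\in C_c^\infty(2^{-m-1},2)$ with $0\le\chi\le1$ and $\chi=1$ on $[2^{-m},1]$. Define
$$\theta=\frac\kappa t\sum_{k=1}^K\chi(2^kt)\frac{e^{i\sigma_kx_2}}{i\sigma_k},\qquad b=\partial_2\theta.$$
For $|z|=1$, let $A^0$ agree with the identity except that $A^0_{21}=-A^0_{12}=z\theta$. Then $\operatorname{div}A^0\nabla=\Delta+zb\,\partial_1$, and $|\theta|\lesssim\kappa2^m\to0$.

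*The drift is small.* Let $s_j=\sum e^{i\sigma_kx_2}$, summed over $1\le k\le K$ with $j-m\le k\le j-1$. If $\ell_I=2^{-j}$, then on $W_I$ the function $tb/\kappa$ differs from $s_j$ by at most two terms, and $s_j$ oscillates by at most $2\pi$ on $I$. Hence $\beta_I\lesssim\kappa(1+|s_j(x)|)$ for every $x\in I$. Moreover $\beta_I=0$ unless $1\le j\le K+m+1$.

On a dyadic cube of side $2^{-r}$, the mean of $|s_j|^2$ is at most $m$ when $j\ge r+m$, by orthogonality. It is at most $m^2$ for the other $m$ values of $j\ge r$. Therefore
$$[b]^2\lesssim\kappa^2\big((K+m)m+m^3\big)\lesssim m^{-1/2}.$$

*The solution is large.* Fix a Schwartz function $f\ne0$ with $\hat f$ supported in $\{|\xi|<1\}$, and let $u_0$ be its harmonic extension. By Hardy's inequality, the energy solution is the convergent series $u^z=\sum_{j\ge0}z^ju_j$, where $u_j\in\dot W_0$ and $-\Delta u_j=b\,\partial_1u_{j-1}$ for $j\ge1$.

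The function $u_1$ is the mean of $\bar z\,u^z$ over $|z|=1$. It is smooth up to $\partial\Omega$, because $b$ vanishes near $\partial\Omega$. So Minkowski's inequality gives
$$\|\partial_tu_1(0,\cdot)\|_2\le\|\widetilde N_{2,\alpha}(\nabla u_1)\|_2\le\sup_{|z|=1}\|\widetilde N_{2,\alpha}(\nabla u^z)\|_2.$$
Solving the equation for $u_1$ by the Fourier transform in $x$, we find
$$\widehat{\partial_tu_1}(0,\xi)=\kappa\sum_{k=1}^K\widehat{\partial_1f}(\xi-\sigma_ke_2)\int_0^\infty\chi(2^kt)\,e^{-t(|\xi|+|\xi-\sigma_ke_2|)}\,\frac{dt}t.$$
The summands have disjoint supports. On the support of the $k$th summand, the integral is at least $e^{-2\pi-1}m\log2$. By Plancherel's theorem,
$$\|\partial_tu_1(0,\cdot)\|_2^2\gtrsim\kappa^2Km^2\|\partial_1f\|_2^2\ge m^{1/2}\|\partial_1f\|_2^2.$$
Choosing a suitable $z$ for each $m$ completes the proof. $\square$

## References

[ADN] S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, II, *Comm. Pure Appl. Math.* 12 (1959) and 17 (1964).

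[BL] J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.

[CMS] R. Coifman, Y. Meyer, E. Stein, Some new function spaces and their applications to harmonic analysis, *J. Funct. Anal.* 62 (1985).

[Da] B. Dahlberg, Poisson semigroups and singular integrals, *Proc. Amer. Math. Soc.* 97 (1986).

[Di] M. Dindoš, The $L^p$ Dirichlet and Regularity problems for second order elliptic systems with application to the Lamé system, arXiv:2006.13015.

[DHP] M. Dindoš, S. Hofmann, J. Pipher, Regularity and Neumann problems for operators with real coefficients satisfying Carleson condition, arXiv:2207.10366.

[DP] M. Dindoš, J. Pipher, Boundary value problems for second order elliptic operators with complex coefficients, *Anal. PDE* 13 (2020), 1897–1938. Statements and numbering refer to arXiv:1810.10366.

[DP1] M. Dindoš, J. Pipher, Regularity theory for solutions to second order elliptic operators with complex coefficients and the $L^p$ Dirichlet problem, arXiv:1612.01568.

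[DP2] M. Dindoš, J. Pipher, Extrapolation of the Dirichlet problem for elliptic equations with complex coefficients, arXiv:1909.06132.

[DP3] M. Dindoš, J. Pipher, Boundary value problems for elliptic operators satisfying Carleson condition, arXiv:2210.17499.

[DPP] M. Dindoš, S. Petermichl, J. Pipher, The $L^p$ Dirichlet problem for second order elliptic operators and a $p$-adapted square function, *J. Funct. Anal.* 249 (2007).

[DPR] M. Dindoš, J. Pipher, D. Rule, Boundary value problems for second-order elliptic operators satisfying a Carleson condition, *Comm. Pure Appl. Math.* 70 (2017).

[Fe] J. Feneuil, An alternative proof of the solvability of the $L^p$-regularity problem for Dahlberg–Kenig–Pipher operators on $\mathbb R^n_+$, arXiv:2310.00645.

[GM] M. Giaquinta, L. Martinazzi, *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed., Edizioni della Normale, 2012.

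[HKMP] S. Hofmann, C. Kenig, S. Mayboroda, J. Pipher, The regularity problem for second order elliptic operators with complex-valued bounded measurable coefficients, arXiv:1301.5209.

[KP1] C. Kenig, J. Pipher, The Neumann problem for elliptic equations with non-smooth coefficients, *Invent. Math.* 113 (1993).

[KP2] C. Kenig, J. Pipher, The Dirichlet problem for elliptic equations with drift terms, *Publ. Mat.* 45 (2001).

[MMMM] J. M. Martell, D. Mitrea, I. Mitrea, M. Mitrea, On the $L^p$-Poisson semigroup associated with elliptic systems, arXiv:1409.2614.

[MPT] M. Mourgoglou, B. Poggi, X. Tolsa, Solvability of the Poisson–Dirichlet problem with interior data in $L^{p'}$-Carleson spaces and its applications to the $L^p$-regularity problem, arXiv:2207.10554.

[St] E. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
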